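\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Schwarzschild Black Holes Beyond $\log 3$]{Effective Conformal Description of \\ Schwarzschild Black Holes Beyond $\log 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar, electromagnetic and gravitational waves in the Schwarzschild background in any dimension $d\ge4$. The Hawking rate is exactly $1/(e^{w/T_H}+X)$, where $X$ is a cross-ratio of four points on the Riemann surface defined by the wave equation. We determine $X$ at all frequencies $|w|\ge C(l+1)$, from the real axis to the negative imaginary axis, with an error bound uniform in the angular momentum $l$. This gives all quasi-normal modes in that range. The familiar value $X=3$ requires $|w|\gg l^{2(d-2)/(d-3)}$. In general it is replaced by an explicit exponential factor times a function of one variable. By the ODE/IM correspondence this function is the spin-one transfer matrix of a conformal theory whose coupling is fixed by $d$. Gravitational waves of scalar type lead to the potential associated with a level-one excited state. We also prove that for $d\ge22$ and large $l$ the tower of scalar quasi-normal modes has a gap, in which a number of overtones of order $l^{2(d-2)/(d-3)}$ is missing.
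\end{abstract}
\maketitle

\section{Introduction}

One way to look for a quantum system that can stand in for a black hole (BH) is to read it off from the grey-body factor. For the Schwarzschild BH at high damping, Motl and Neitzke \cite{MN} and Neitzke \cite{Neitzke} found
\begin{equation}\label{old}
\sigma_{abs}(w)\approx\frac{e^{w/T_H}-1}{e^{w/T_H}+3},\qquad w_n\approx T_H\log3-2\pi iT_H\left(n+\tfrac12\right),
\end{equation}
where $w_n$ are the quasi-normal modes (QNM). Krasnov and Solodukhin \cite{KS} attached two Riemann surfaces to the wave equation, the $Z$- and $W$-surfaces, and recovered these frequencies as poles of a Liouville 3-point function. Their approximation needs $|w|\gg l^4$ in four dimensions. It leaves open the coupling of the conformal theory, and the question of which system has the statistics \eqref{old}.

Much has been learned around and since that work. At fixed $l$, formula \eqref{old} has been extended to other fields and dimensions \cite{NS}, and corrections to it are known \cite{Corr,CO}. At large $l$ the modes in a narrow sector below the real axis are understood rigorously \cite{HZ}. In four dimensions the scattering data have been expressed through monodromies \cite{CLMR} and irregular Liouville blocks \cite{Blocks}.

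The two closest works are recent. Jia and Rangamani \cite{JR} studied AdS black holes with the momentum scaled as a fractional power of the frequency, and expressed the reflection off the singularity through spectral determinants. Hatsuda \cite{Hatsuda} showed that for a slowly rotating Kerr BH the $3$ in \eqref{old} is replaced by a connection coefficient of the sextic oscillator. His limiting equation is our $d=4$ equation with the opposite sign of the scaling parameter. His error estimate covers scalar and gravitational modes with bounded scaling parameter and with $\re w$ in a fixed positive range. He notes that it is not uniform when the parameter is large.

In this paper we obtain a uniform result, in every dimension. Put
\begin{equation}\label{const}
N=d-3,\qquad g=\frac{N}{2(N+1)},\qquad \rho=\frac{N+1}{N+2}=\frac1{2-2g},\qquad q=e^{i\pi g}.
\end{equation}
We show that for all $|w|\ge C(l+1)$ the number $3$ is to be replaced by
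\begin{equation}\label{new}
G=T_1(u)\,e^{S-S_0},\qquad u=(N+1)^{2g-2}L^2w^{-2g}.
\end{equation}
Here $L=l+O(1)$ is given in section \ref{sec:wave}, $T_1$ is a function of $u$ alone, and $S-S_0$ is an explicit convergent series. The resulting error in the QNM frequencies is of order
\begin{equation}\label{eta}
\eta=|w|^{-2g}\min\left(|u|,\,|u|^{-1/(d-1)}\right).
\end{equation}
In four dimensions \eqref{old} covers overtones $n\gg l^4$, a scaling limit with bounded $u$ covers $n\gtrsim l^4$, and \eqref{new} covers $n\ge C(l+1)$. The result includes electromagnetic waves and all three types of gravitational waves. We then use it to prove that in high dimensions the QNM tower is interrupted.

Our theorems are statements about the wave equation. Their conformal interpretation relies on the ODE/IM correspondence \cite{DT,BLZ2}, and is not used in any proof.

The plan is the following. Section \ref{sec:wave} collects the wave equations. In section \ref{sec:surf} we describe the two surfaces and obtain an exact formula for the grey-body factor. The uniform estimate is proved in section \ref{sec:limit}. Section \ref{sec:eff} deals with the effective theory, four dimensions, and the gap. A discussion and two appendices follow.

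\section{Wave equations and the tortoise coordinate}\label{sec:wave}

With the horizon at $r=1$ the metric function is $f=1-r^{-N}$, and $\beta=1/T_H=4\pi/N$. For time dependence $e^{-iwt}$ the radial equation is
\begin{equation}\label{wave}
(-\partial_z^2+V-w^2)\psi=0,\qquad dz=dr/f .
\end{equation}
Let $\Lambda=l(l+N)+(N^2-1)/4$. All the potentials but one belong to the family \cite{KI,CHM}
\begin{equation}\label{Vj}
V=\frac f{r^2}\left(\Lambda+\frac{(1-j^2)(N+1)^2}{4r^N}\right).
\end{equation}
The massless scalar and the tensor graviton have $j=0$, the vector graviton has $j=2$, and the two photon types have $j=2/(N+1)$ and $j=2N/(N+1)$. As usual $l\ge1$ for photons and $l\ge2$ for gravitons. The graviton of scalar type has
\begin{equation}\label{VS}
V=\frac f{r^2}\left(\Lambda-2N+\frac{(N+1)^2}{4r^N}\right)-2\partial_z^2\log(mr^N+a),
\end{equation}
with $m=(l-1)(l+N+1)$ and $a=(N+1)(N+2)/2$. In this case we set $j=0$. All solutions are single-valued around the zeros of $mr^N+a$ (appendix \ref{app:S}), so contours may be moved across these points.

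We measure the tortoise coordinate from the singularity and reverse its sign:
\begin{equation}\label{x}
x=\int_0^r\frac{s^N\,ds}{1-s^N}=\frac{r^{N+1}}{N+1}+\frac{r^{2N+1}}{2N+1}+\dots,\qquad dx=-dz .
\end{equation}
For $|x|$ below some small $x_*$, and for any $\arg x$, the quantity $r^N$ is a convergent power series in $x^{2g}$ beginning with $((N+1)x)^{2g}$.

For \eqref{Vj} and \eqref{VS} respectively, define
\begin{equation}\label{L}
L^2=\Lambda+\frac{(1-j^2)(N+1)^2}{4(2N+1)},\qquad
L^2=m+\frac{a\,[N(N-1)(N-2)+2]}{(N^2-N+2)(2N+1)} .
\end{equation}
In all cases $L>0$. Put $\kappa=(N+1)^{2g-2}L^2$, so that $u=\kappa w^{-2g}$. We shall compare $V$ with the \emph{model potential}, which in the two cases is
\begin{align}
V^0&=\frac{j^2-1}{4x^2}-\kappa x^{2g-2},\label{V0j}\\
V^0&=-\frac1{4x^2}-\kappa x^{2g-2}-2\partial_x^2\log(1+Y),\qquad Y=\frac{\kappa x^{2g}}{1-g}.\label{V0S}
\end{align}
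The solutions for \eqref{V0S} are again single-valued around the extra poles. Throughout, constants may depend on $d$ and on the type of field, but not on $l$ or $w$.

\section{Riemann surfaces}\label{sec:surf}

\subsection{The $Z$-surface}
In the variable $r^N$ the integral \eqref{x} is a Schwarz--Christoffel map. It takes the wedge $0<\arg r<\pi/N$ conformally onto
$$P=\{0<\arg x<\pi+\pi/N,\ \ \im x<\pi/N\}.$$
The segment $0<r<1$ goes to the positive axis, the exterior $r>1$ to the line $\Gamma_+=\{\im x=\pi/N\}$, and the other side of the wedge to the ray $\arg x=\pi+\pi/N$. These boundaries are straight in both planes, so $r(x)$ continues across them by reflection.

Cut $P$ along the segment $[0,i\pi/N]$. Reflections of the right piece fill the half-plane $|\arg x|<\pi/2$. There $r(x)$ has period $2\pi i/N$, and $r=1+O(e^{-Nx})$.

For $N\ge2$, reflections of the left piece in its two infinite sides tile the exterior of a regular $N$-gon, one side of which is $[0,2\pi i/N]$. For $N=2$ the polygon is a slit. It is convex, and the outer angle at the vertex $0$ is $\pi+2\pi/N$. Hence $r(x)$ is analytic and non-zero in the sector
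$$\pi/2<\arg x<3\pi/2+\pi/(2N),$$
with $r\sim-x$ at infinity. For $N=1$ the same follows from one reflection in $\Gamma_+$.

Complex conjugation gives a third sector and a second copy $\Gamma_-=\Gamma_+-2\pi i/N$ of the exterior. We work on the star-shaped region formed by the three sectors, the segments $\arg x=\pm\pi/2$, $|x|<2\pi/N$, and the set $|x|<x_*$.

\subsection{The $W$-surface and the grey-body factor}
Fix $0<\nu\le\pi/(4N)$. For $k=-1,0,1,2$ let \emph{ray $k$} be
$$\arg x=\left(k-\tfrac12\right)\pi+\nu .$$
For \eqref{VS} we choose $\nu$ so that the rays miss the extra poles of $V$ and $V^0$ for every $l$. This excludes only countably many values.

Ray $0$ leads to the horizon and the others to infinity. For $-\pi/2-\nu<\arg w<\pi/2-\nu$ there is a unique solution, analytic in $w$, with
$$\psi_k\sim\exp\left(-(-1)^kiwx\right)\quad\text{along ray }k,$$
and it decays exponentially there. Write $W(\psi,\tilde\psi)=\psi\tilde\psi'-\psi'\tilde\psi$ and $W_{k,k'}=W(\psi_k,\psi_{k'})$.

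The $W$-surface is the image of the $Z$-surface under the ratio of two solutions. Along the four rays this ratio tends to four points, whose cross-ratio is
\begin{equation}\label{X}
X=\frac{W_{-1,2}\,W_{0,1}}{W_{-1,0}\,W_{1,2}} .
\end{equation}
Such cross-ratios are standard in WKB analysis \cite{GMN}. They do not depend on how the solutions are normalized, and this is what will make our estimates uniform. We now put the monodromy argument of \cite{MN,Neitzke} into an exact form. Take $w>0$ first, and let $\mu=e^{\beta w/2}$. The monodromy around the horizon is $({\bf M}\psi)(x)=\psi(x+2\pi i/N)$ for $x\in\Gamma_-$. It preserves Wronskians.

\medskip\noindent{\bf Horizon.} There are two solutions of the form $e^{\mp iwx}$ times a power series in $e^{-Nx}$ beginning with $1$. The first is $\psi_0$, and we call the second $\psi_{in}$. Thus ${\bf M}\psi_0=\mu\psi_0$ and ${\bf M}\psi_{in}=\mu^{-1}\psi_{in}$.

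\medskip\noindent{\bf Infinity.} The asymptotic forms extend to the neighbouring directions where $wx$ is real (appendix \ref{app:LG}). So $\psi_2\sim e^{-iwx}$ and $\psi_1\sim e^{iwx}$ at the far end of $\Gamma_+$, and $\psi_{-1}\sim e^{iwx}$ at the far end of $\Gamma_-$. Hence $\psi_2$ is the outgoing wave, and
$$W_{1,2}=-2iw,\qquad \psi_{-1}=\mu{\bf M}\psi_1,\qquad W_{-1,0}=W({\bf M}\psi_1,{\bf M}\psi_0)=-W_{0,1}.$$
In particular $X=-W_{-1,2}/W_{1,2}$ is analytic in $w$.

\medskip
Write $\psi_2=B\psi_0+A\psi_{in}$, so that $1/B$ is the transmission amplitude. On $\Gamma_+$ we have $\psi_1=\mu^{-1}\overline{\psi_2}$. Therefore $\tilde B=W_{0,1}/(2iw)$ equals $\bar B$, and $\sigma_{abs}=1/(B\tilde B)$. Take the Wronskian of $\psi_{-1}$ with both sides of $({\bf M}-\mu^{-1})\psi_2=(\mu-\mu^{-1})B\psi_0$. This gives
$$\mu W_{1,2}-\mu^{-1}W_{-1,2}=(\mu-\mu^{-1})B\tilde B\,W_{1,2},$$
that is,
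\begin{equation}\label{exact}
(e^{\beta w}-1)B\tilde B=e^{\beta w}+X,\qquad \sigma_{abs}=\frac{e^{\beta w}-1}{e^{\beta w}+X}.
\end{equation}
These identities continue analytically in $w$.

By QNM we mean the zeros of $B$ with $-\pi/2<\arg w<0$. The modes on the other side of the branch cut $\arg w=-\pi/2$ are their mirror images $-\bar w$. Wherever $\tilde B\neq0$, the QNM are exactly the zeros of $e^{\beta w}+X$ in this quadrant, with the same multiplicities.

\section{The high energy limit, uniformly in angular momentum}\label{sec:limit}

Let $\Sigma$ be the sector $-\pi/2-\nu/2\le\arg w\le0$. We define $T_1(u)$ as the cross-ratio \eqref{X} for the model potential. Rescaling $x$ shows that it depends on $u$ only. For small $L/|w|$ we also define
\begin{equation}\label{S}
S=\frac{4\pi w}{N+2}\sum_{k\ge0}(-1)^k\binom{\rho_k-1}{k}\binom{1/2}{\rho_k}\left(\frac Lw\right)^{2\rho_k},\qquad \rho_k=\frac{N+1+kN}{N+2}.
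\end{equation}
The binomial coefficients are understood through $\Gamma$-functions. The term with $k=0$ is
$$S_0=\frac{2\pi^{3/2}}{\Gamma(\rho)\Gamma(\frac32-\rho)}\,u^\rho .$$

\begin{theorem}\label{main}
There are constants $C_0,C$ such that for every $l$ and every $w\in\Sigma$ with $|w|\ge C_0L$ one has $\tilde B\ne0$ and
$$|X-G|\le C\eta\,(1+|G|),$$
with $G$ and $\eta$ given by \eqref{new} and \eqref{eta}. Moreover $T_1(u)=1+2\cos\pi j+O(|u|)$ for bounded $u$, and $T_1(u)=e^{S_0}(1+O(|u|^{-\rho}))$ for large $u$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{The potential}
Write $V=-\kappa U+R$ with $\kappa U=-L^2f/r^2$, and $V^0=-\kappa U^0+R^0$ with $U^0=x^{2g-2}$. Note that $U$ does not depend on $l$. On the four rays and for $|x|\le x_*$ we claim, for $k=0,1,2$,
\begin{gather}
|\partial_x^kU|\le C|x|^{2g-2-k},\qquad |\partial_x^k(U-U^0)|\le C|x|^{4g-2-k},\label{E1}\\
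|R|+|R^0|\le C|x|^{-2},\qquad |R-R^0|\le C|x|^{2g-2},\label{E2}\\
|V-V^0|\le C\kappa|x|^{4g-2}.\label{E3}
\end{gather}
For \eqref{VS} we claim this only where
\begin{equation}\label{away}
|1+Y|\ge c\,(1+|Y|)
\end{equation}
with a fixed small $c>0$. This includes the four rays.

Consider small $x$. The estimates \eqref{E1} follow from the series in $x^{2g}$. For \eqref{Vj}, substitution of \eqref{x} gives
$$x^2V=\frac{j^2-1}4-\frac{L^2r^N}{(N+1)^2}+O(L^2r^{2N}),$$
and $R$ does not depend on $l$. This proves \eqref{E2} and \eqref{E3}.

For \eqref{VS} we have $Y=L^2((N+1)x)^{2g}/a$, and $L^2-m$ is a constant. Under \eqref{away},
$$\log\frac{1+mr^N/a}{1+Y}=\frac{m-L^2}{a}\,((N+1)x)^{2g}+O\left(\min(|x|^{2g},L^2|x|^{4g})\right).$$
This holds on a disc of radius proportional to $|x|$, so it may be differentiated twice by Cauchy's formula. That gives \eqref{E2}. The terms of order $x^{2g-2}$ in $V-V^0$ cancel when
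$$(L^2-m)\left(1-\frac{2N}a\right)=\Lambda-m-2N+\frac{(N+1)^2}{4(2N+1)} .$$
This is the second formula in \eqref{L}, so \eqref{E3} holds.

On the rays with $|x|\ge x_*$, both $|r|$ and $|1+a/(mr^N)|$ are bounded below uniformly in $l$. For the latter this is clear when $l$ is large, and follows from the choice of $\nu$ for the remaining $l$. Hence $\partial_x^kU=O(|x|^{-2-k})$ and $R,R^0=O(|x|^{-2})$ there, and the claims follow.

\subsection{Large $u$}
Let $\alpha=\arg w$ and $x=x_0\xi$, with $x_0=(\kappa/|w|^2)^\rho$. Put
$$h=|w|x_0=|u|^\rho,\qquad \varepsilon=x_0^{2g}.$$
Then $\varepsilon$ is small when $C_0$ is large, and $\varepsilon/h=|w|^{-2g}|u|^{-1/(d-1)}$. The wave equation becomes
$$\psi''=(h^2\varphi^2+v)\psi,\qquad \varphi^2=-e^{2i\alpha}-x_0^{2-2g}U,\qquad v=x_0^2R .$$
For the model, $\varphi_0^2=-e^{2i\alpha}-\xi^{2g-2}$. By the \emph{outer branch} we mean the one with $\varphi\to ie^{i\alpha}$ at large $\xi$.

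Call a path \emph{progressive} if $\re(\varphi\,d\xi)\ge c|d\xi|$ along it. For each Wronskian in \eqref{X} we need a progressive path that comes in along the odd ray and leaves along the even one. We first construct these for the model. With $e^t=ie^{i\alpha}\xi$ and $\delta=2g(\alpha+\pi/2)\in[-g\nu,\pi g]$,
$$\varphi_0^2\,d\xi^2=F\,dt^2,\qquad F=e^{2t}-e^{-i\delta}e^{2gt}.$$
Ray $k$ lies strictly inside the strip $|\im t-k\pi|<\pi/2$. The zeros of $F$ are at $t=i\rho(2\pi k-\delta)$, $k\in\mathbb Z$. Exactly two of them, those with $k=0,1$, satisfy $-\pi\le\im t\le2\pi$.

\medskip\noindent{\bf Neighbouring rays.} For large $\re t$ we have $\varphi_0\,d\xi\approx d(e^t)$. In the $e^t$-plane, join the two rays by two distant segments that meet on the imaginary half-axis between them. Then $\re e^t$ increases along the path, which is therefore progressive.

\medskip\noindent{\bf Rays $-1$ and $2$.} Both $2\pi g+\delta$ and $4\pi g-\delta$ lie in $(0,2\pi)$. So $F\notin(-\infty,0]$ on the lines $\im t=-\pi$ and $\im t=2\pi$, and $\re\sqrt F$ keeps its sign on each of them.

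As $\re t\to-\infty$ we have $\sqrt F\,dt\approx dI_*$, where $I_*=-(i/g)e^{gt-i\delta/2}$. The real part of $I_*$ has the sign of $\sin(g\im t-\delta/2)$. It is negative on the first line and positive on the second. We therefore travel leftwards along $\im t=-\pi$, cross over by two short segments in the $I_*$-plane that meet on its negative imaginary axis, and return along $\im t=2\pi$. Far to the right, each line is joined to its ray by a segment in the $e^t$-plane along which $\re e^t$ increases. The whole path is progressive. This forces $\varphi_0$ to be the outer branch at both ends.

\medskip
A progressive path stays progressive for nearby $\alpha$, so finitely many paths in the $\xi$-plane serve for all of $\Sigma$. For small $\varepsilon$ their parts off the rays lie in $|x|\le x_*$. Condition \eqref{away} holds on them for large $h$, because $|Y|=h^2|\xi|^{2g}$. By \eqref{E1}, $|\varphi-\varphi_0|\le C\varepsilon$, so they are progressive for $\varphi$ too. For $\Psi=v/\varphi-\varphi^{-1/2}(\varphi^{-1/2})''$ and its model version, \eqref{E1} and \eqref{E2} give
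$$|\Psi|+|\Psi_0|\le C|\xi|^{-2},\qquad |\Psi-\Psi_0|\le C\varepsilon|\xi|^{2g-2}.$$
Both bounds are integrable since $2g<1$. Thus appendix \ref{app:LG} applies. Each Wronskian equals its WKB value times a factor $\mathcal A=1+O(1/h)$, and $\mathcal A$ differs from its model value by $O(\varepsilon/h)$.

Normalize the four solutions with one outer branch of $\varphi^{-1/2}$ and of $\int\varphi\,d\xi$. Then
$$W_{0,-1}=2h\mathcal A_{0,-1},\qquad W_{0,1}=2h\mathcal A_{0,1},\qquad W_{2,1}=2h\mathcal A_{2,1}.$$
Close the fourth path by an outer arc from ray $2$ back to ray $-1$. For small $\varepsilon$ the loop encloses exactly two simple zeros of $\varphi^2$, so $\varphi^{-1/2}$ changes sign around it. Therefore $W_{2,-1}=-2h\mathcal A_{2,-1}\exp(h\oint\varphi\,d\xi)$, and
\begin{equation}\label{XA}
X=\exp\left(h\oint\varphi\,d\xi\right)\frac{\mathcal A_{2,-1}\,\mathcal A_{0,1}}{\mathcal A_{0,-1}\,\mathcal A_{2,1}} .
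\end{equation}

To evaluate the period we use the variable $s=-r^2/f=r^{N+2}/(1-r^N)$. The two turning points are at $s=e^{\pm i\pi}(L/w)^2$. Contracting the loop onto the circle $s=e^{i\theta}(L/w)^2$ gives
$$h\oint\varphi\,d\xi=-2iw\int_{\theta=-\pi}^{\pi}\sqrt{1+e^{-i\theta}}\;\frac{dx}{ds}\,ds .$$
Lagrange inversion gives the series, convergent for small $s$,
$$\frac{dx}{ds}=\frac1{N+2}\sum_{k\ge0}(-1)^k\binom{\rho_k-1}{k}s^{\rho_k-1}.$$
Cauchy's integral $\int_{-\pi}^\pi e^{i\rho_k\theta}\sqrt{1+e^{-i\theta}}\,d\theta=2\pi\binom{1/2}{\rho_k}$ now shows that the period is $S$. For the model only the first term is present, and the period is $S_0$.

Dividing \eqref{XA} by its model version, we find a constant $u_0$ such that for $|u|\ge u_0$
\begin{equation}\label{large}
X=G\,(1+O(\varepsilon/h)),\qquad T_1=e^{S_0}(1+O(1/h)).
\end{equation}
Also $W_{0,1}\ne0$. This is the theorem for $|u|\ge u_0$.

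\subsection{Bounded $u$}
For $|u|\le u_0$ we use $\xi=|w|x$ instead. The equation is $\psi''=(-e^{2i\alpha}+\hat V)\psi$ with $\hat V=V/|w|^2$. By \eqref{E1}--\eqref{E3}, for $|\xi|\ge1$,
$$|\hat V|+|\hat V^0|\le C|\xi|^{2g-2},\qquad |\hat V-\hat V^0|\le C\eta\,|\xi|^{4g-2}.$$
Take a large fixed radius $\xi_0$. For \eqref{VS} we multiply it, if necessary, by $4^{1/(2g)}$, so that $|Y|\notin(\frac12,2)$ and \eqref{away} holds on the arc $|\xi|=\xi_0$.

On ray $k$ beyond this arc, $\psi_k$ and its model version $\psi_k^0$ are within a factor $2$ of the decaying exponential. So at the point where the ray meets the arc,
$$W(\psi_k,\psi_k^0)=\int(\hat V-\hat V^0)\,\psi_k\psi_k^0\,d\xi=O(\eta),$$
the integral being taken out along the ray. Rescale $\psi_k$ to equal $\psi_k^0$ at that point. Their derivatives then differ by $O(\eta)$. By Gronwall's inequality both the values and the derivatives differ by $O(\eta)$ along the whole arc from ray $-1$ to ray $2$. Hence $W_{k,k'}=W^0_{k,k'}+O(\eta)$.

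In the model $W^0_{-1,2}$ is bounded. Also $|W^0_{k,k+1}|=2$, as one sees at infinity in the direction between the rays where $wx$ is real. Thus $W_{0,1}\ne0$ and $X=T_1(u)+O(\eta)$. Further,
$$S-S_0=O\left(|u|^{(1+2g)\rho}|w|^{-2g}\right)=O(\eta),$$
because $(1+2g)\rho=(2N+1)/(N+2)\ge1$. So $X=G+O(\eta)$.

The same argument compares the model with its Bessel limit $\kappa=0$, and gives $T_1(u)=T_1(0)+O(|u|)$. The value $T_1(0)=1+2\cos\pi j$ follows from \eqref{fusion} and \eqref{TQ} below. Theorem \ref{main} is proved.

\subsection{Quasi-normal modes}
Together with \eqref{exact}, Theorem \ref{main} gives the grey-body factor throughout $\Sigma$, real frequencies included. Let us now locate its poles.

\begin{theorem}\label{qnm}
Let $C_0$ be large enough. Suppose that $|w_0|\ge C_0L$, that $-\pi/2\le\arg w_0\le0$, and that $w_0$ is a zero of one of the functions
$$e^{\beta w}+X,\qquad e^{\beta w}+T_1(u)\,e^{S-S_0}.$$
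Then each of them has exactly one zero in the disc $|w-w_0|<T_H$. These zeros are simple and differ by $O(\eta)$.
\end{theorem}

\begin{proof}
Both $|X|$ and $|G|$ are at most $Ce^{C|u|^\rho}$, and $|u|^\rho\le|w|C_0^{-2\rho}$. Hence $\re w_0\le|w_0|/2$, and the large disc $|w-w_0|\le\nu|w_0|/4$ lies in $\Sigma$. Since $|e^{\beta w_0}|\ge1$, Theorem \ref{main} gives
\begin{equation}\label{approx}
|G(w_0)|\ge\tfrac12,\qquad e^{\beta w_0}=-G(w_0)(1+O(\eta)).
\end{equation}
If $|u(w_0)|\le2u_0$, then $G$ is bounded on the large disc, so $G'=O(1/|w_0|)$ on the small one. Otherwise \eqref{large} holds on the large disc, and $G'/G=S'+O(1/|w_0|)$ with $S'=O(C_0^{-2\rho})$. In both cases $|G'/G|\le\beta/10$ on the small disc.

Both functions, divided by $G$, are therefore of the form $1-e^{\phi(w)}+O(\eta)$ there, with $\phi(w_0)=0$ and $|\phi'-\beta|\le\beta/10$. Since $|1-e^\phi|\ge c|w-w_0|$, Rouch\'e's theorem on circles of radii $T_H$ and $C\eta$ gives the claim.
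\end{proof}

So every QNM with $|w|\ge C_0L$ is accounted for, and is a simple pole. The doubling of poles in the hypergeometric approximation of \cite{KS} is absent in the full equation. Two ranges are worth writing out. Put
$$E_n=\kappa\left(2\pi T_H\left(n+\tfrac12\right)\right)^{-2g}.$$

\medskip\noindent{\bf Bounded $E_n$.} Here $\re w$ is bounded and $u=qE_n(1+O(1/n))$. Cauchy's formula gives $uT_1'(u)=O(|u|)$. Hence every mode has the form
\begin{equation}\label{cross}
w_n=T_H\log T_1(qE_n)-2\pi iT_H\left(n+\tfrac12\right)+O(L^2n^{-4g}).
\end{equation}
Conversely, each $n$ with $|T_1(qE_n)|\ge1+C\eta$ gives a mode, because the Rouch\'e argument needs only \eqref{approx}. The function $T_1$ is not constant. So for $j=0,2$ the frequencies \eqref{old} are accurate to $o(1)$, uniformly in $l\le l(n)$, precisely when $l(n)=o(n^g)$.

\medskip\noindent{\bf Large $E_n$.} For $l\ll n\ll l^{1/g}$ we have $\beta\re w_n=\re S+o(1)$ and $S\sim S_0$. Thus
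$$\re w_n\sim T_H\,\frac{2\pi^{3/2}\cos(\pi g\rho)}{\Gamma(\rho)\Gamma(\frac32-\rho)}\,E_n^\rho .$$
The factor $e^{S-S_0}$ cannot be dropped from Theorem \ref{qnm}. At a fixed small ratio $l/|w|$ its exponent grows linearly with $|w|$.

\section{Effective theory}\label{sec:eff}

\subsection{The transfer matrix}
Consider the model \eqref{V0j}. With $\zeta=e^t=iwx$, $\psi=\zeta^{1/2}y$ and $E=u/q$ it reads
\begin{equation}\label{ode}
y''=\left(e^{2t}-Ee^{2gt}+j^2/4\right)y .
\end{equation}
In the variable $e^{gt}$ this is a radial oscillator of degree $2/g-2$. We recall its standard properties \cite{DT,DDT}.

There is a solution $y(t,E)\sim\zeta^{-1/2}e^{-\zeta}$ in $|\im t|<3\pi/2$, entire in $E$. The rotated functions $y_k=y(t-i\pi k,q^{2k}E)$ are also solutions, and correspond to our $\psi_k^0$. Put $\langle k,k'\rangle=W(y_k,y_{k'})/(2i)$ and $T(E)=\langle-1,1\rangle$. One has $\langle k,k+1\rangle=1$, so $y_{k-1}+y_{k+1}=T(q^{2k}E)y_k$, and
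\begin{equation}\label{fusion}
T_1(qE)=\langle-1,2\rangle=T(E)\,T(q^2E)-1 .
\end{equation}
For real $E$ the Pl\"ucker identity gives
\begin{equation}\label{mod}
|T_1(qE)|^2=\langle-2,1\rangle\langle-1,2\rangle=1+\langle-1,1\rangle\langle-2,2\rangle .
\end{equation}

Let $\chi$ be the solution that behaves as $\zeta^{j/2}$ at $t=-\infty$. The Wronskian $W(y,\chi)$ is entire of order $\rho<1$. It is proportional to $Q(E)=\prod_k(1-E/e_k)$, where $0<e_0<e_1<\dots$ are the eigenvalues of the oscillator. Likewise $W(y_k,\chi)$ is proportional to $Q_k=e^{i\pi jk/2}Q(q^{2k}E)$, with the same constant. Hence
\begin{equation}\label{TQ}
T(E)Q(E)=e^{i\pi j/2}Q(q^2E)+e^{-i\pi j/2}Q(q^{-2}E).
\end{equation}
The trace of the Green function is $\sum_ke_k^{-1}=\int_0^\infty\zeta^{2g-1}I_{j/2}K_{j/2}\,d\zeta$. Inserting its value we get
\begin{equation}\label{Tlin}
T(E)=2\cos\frac{\pi j}2+\frac{\pi^{3/2}\,\Gamma(\frac12-g)\,E}{\Gamma(1-g)\,\Gamma(1-g-\frac j2)\,\Gamma(1-g+\frac j2)}+O(E^2).
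\end{equation}
For $j=0$ this coefficient also appears in \cite{HaZh}. For $d=4$, $j=2$ and fixed $l$, formulas \eqref{cross}, \eqref{fusion} and \eqref{Tlin} add to \eqref{old} the term
$$\frac{\sqrt2\,\Gamma(1/4)^4}{144\pi^{5/2}}\,(1+i)\,\frac{l(l+1)-1}{\sqrt n}+O(1/n).$$
This is the known correction \cite{Corr,CO}, and provides a check.

We can now give the conformal interpretation. According to \cite{DT,BLZ2}, $T(E)$ and $T_1(E)$ are the eigenvalues of the spin-$\frac12$ and spin-$1$ transfer matrices of \cite{BLZ1} on a Virasoro highest weight state, with central charge, weight and spectral parameter
$$c=13-6\left(g+\frac1g\right),\qquad \Delta=\frac{j^2}{16g}+\frac{c-1}{24},\qquad \lambda^2=\frac{2^{2g-2}E}{\Gamma(1-g)^2}.$$
In Liouville notation the coupling is $b^2=-g$. It is fixed by the dimension, and $c=-25/2$ for $d=4$. For $j=0$, $T_1$ is also the partition function of an anisotropic Kondo model whose impurity carries the spin-one representation of $U_q(sl_2)$ \cite{BLZ1,FLS}. In this reading the $3$ in \eqref{old} counts the states of the impurity, and the angular momentum is its coupling to the bulk.

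The graviton of scalar type fits the same pattern. In \cite{BLZ3} the level-one state is associated with the potential
$$\frac{\ell(\ell+1)}{x^2}+x^{2\gamma}-2\partial_x^2\log\left(x^{2\gamma+2}-\frac{(2\ell+1)^2-4\gamma^2}{4\gamma}\right).$$
After a rescaling of $x$, \eqref{V0S} is exactly this potential with $\ell=-\frac12$ and $\gamma=g-1$. These values give the same $c$ and the weight $\Delta=(c-1)/24$. They lie outside the range $\gamma>1$ of \cite{BLZ3}, so here we claim only the identity of the potentials.

\subsection{Four dimensions}
Here $g=\frac14$, $q^2=i$, and $j$ is the spin of the field. We have
$$L^2=l(l+1)+\frac{1-j^2}3,\qquad E_n=\frac{L^2}{2\sqrt{n+1/2}} .$$
The numbers $8e_k$ are the eigenvalues of $-\nabla^2+|{\bf v}|^6$ in the plane with angular momentum $2j$. A determinant formula for $T_1$ with $j=0,2$ is given in \cite{Hatsuda}. We derive a product form, of the kind known from the spectral equivalences of \cite{DDT}.

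In the variable $\varrho=e^{t/2}$, equation \eqref{ode} becomes $(\varrho\partial_\varrho)^2y=(4\varrho^4-4E\varrho+j^2)y$. A series $\sum c_k\varrho^{k-j}$ must obey
$$k(k-2j)c_k=4c_{k-4}-4Ec_{k-1}.$$
So the second solution at $\varrho=0$ contains $\chi\log\varrho$, with a coefficient proportional to $1$, $E^2$ and $1-16E^4/9$ for $j=0,1,2$ respectively. Since $y_{k+4}$ is $y_k$ continued once around $\varrho=0$,
$$\langle k,k'+4\rangle=\langle k,k'\rangle+p_j(E)\,Q_kQ_{k'},$$
where $p_j$ is a constant multiple of that coefficient.

Put $\tau(E)=T(E)/Q(-E)$. The choices $(k,k')=(-1,-2)$ and $(-2,-2)$ give
$$\tau(E)\tau(iE)=i^jp_j(E),\qquad \langle-2,2\rangle=p_j(E)\,Q(-E)^2 .$$
The first relation implies $\tau(-E)=(-1)^j\tau(E)$. Poles of $\tau$ could lie only on the negative axis, so there are none. Having order less than one and finitely many zeros, $\tau$ is a polynomial, of degree $j$.

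By \eqref{Tlin}, $\tau=2$ for $j=0$ and $\tau=\sqrt{8\pi}E$ for $j=1$. For $j=2$ and $E^2=3/4$, the function $(\varrho^{-2}+\frac43E\varrho^{-1})e^{\varrho^2}$ is a solution that decays on both lines $\im t=\pm\pi$. So $T$ vanishes there, and $\tau=-2(1-4E^2/3)$. Now \eqref{cross} and \eqref{mod} give, for bounded $E_n$,
\begin{equation}\label{four}
\re w_n=\frac{T_H}2\log\left(1+P_j(E_n)\prod_{k\ge0}\left(1+\frac{E_n}{e_k}\right)^3\right)+O(L^2/n),
\end{equation}
where
$$P_0=8,\qquad P_1=(8\pi)^{3/2}E^3,\qquad P_2=8\left(1-\tfrac43E^2\right)^2\left(1+\tfrac43E^2\right).$$

The scalar and electromagnetic curves decrease monotonically with $n$, to $T_H\log3$ and to $0$. The gravitational curve touches the imaginary axis once, at $|w|=L^4/6$. This matches the algebraically special frequency $|w|=(l-1)l(l+1)(l+2)/6=(L^4-1)/6$. The corresponding point on the opposite ray was noticed in \cite{Hatsuda}.

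\subsection{High dimensions: a gap in the spectrum}
Formula \eqref{four} shows that $|T_1(qE)|\ge1$ for all $E>0$ in four dimensions. This fails when $d$ is large.

\begin{theorem}\label{gap}
Let $d\ge22$. There are constants $0<c_1<c_2$ such that, for all large $l$, the massless scalar and the tensor graviton have no QNM with
$$c_1\,l^{2(d-2)/(d-3)}\le|w|\le c_2\,l^{2(d-2)/(d-3)} .$$
\end{theorem}

\begin{proof}
We show that $|T_1(qe_0)|<1$. For $j=0$ and non-real $E$, as $\re t\to-\infty$,
$$y(t,E)=b(E)\,(t-p(E))+o(1),$$
where $b$ is proportional to $Q$. Evaluating Wronskians at this end gives, for $E>0$ and $k=1,2$,
\begin{equation}\label{kk}
\langle-k,k\rangle=|b(q^{2k}E)|^2\left(\pi k+\im p(q^{2k}E)\right).
\end{equation}
Let $\|y\|^2=\int_{\mathbb R}e^{2gt}|y|^2dt$. Let $\chi>0$ be the ground state, with eigenvalue $e_0$ and $\chi(-\infty)=1$. Green's identity gives
$$|b|^2\im p=\|y\|^2\im E,\qquad b=(E-e_0)\int_{\mathbb R}e^{2gt}y\chi\,dt .$$
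So $\im p$ has the sign of $\im E$, and $\langle-1,1\rangle>0$. By the Cauchy--Schwarz inequality,
$$|\im p(E)|\ge\frac{|\im E|}{|E-e_0|^2\,\|\chi\|^2}.$$
Since $q^4=e^{-2\pi i/(d-2)}$, this yields
\begin{equation}\label{cot}
\im p(q^4e_0)\le-\frac1{2e_0\|\chi\|^2}\,\cot\frac{\pi}{d-2}.
\end{equation}

We bound $\chi$ by $\chi_*=e^{-\zeta}$, which obeys $\chi_*''=(\zeta^2-\zeta)\chi_*$. The function $\chi'\chi_*-\chi\chi_*'$ vanishes at $t=\pm\infty$. Its derivative $(\zeta-e_0\zeta^{2g})\chi\chi_*$ is first negative and then positive, so the function is negative. Thus $\chi/\chi_*$ decreases from $1$, and $\chi\le\chi_*$. The variational principle now gives
$$e_0\|\chi\|^2\le e_0\|\chi_*\|^2\le\int_{\mathbb R}\left(\chi_*'^{\,2}+e^{2t}\chi_*^2\right)dt=\frac12 .$$

For $d\ge22$ we have $\cot\frac\pi{d-2}\ge\cot\frac\pi{20}>\frac{20}\pi-\frac\pi{40}>2\pi$. By \eqref{kk} and \eqref{cot}, $\langle-2,2\rangle<0$ at $E=e_0$. By \eqref{mod}, $|T_1(qE)|<1$ on a closed interval $J$ around $e_0$.

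Choose $c_1,c_2$ so that $|u|\in J$ in the stated range. A QNM in that range would satisfy \eqref{cross}. For large $l$ this gives $\re w<0$, which is a contradiction.
\end{proof}

The spacing of the modes \eqref{cross} tends to $2\pi T_H$, so the number of missing overtones is of order $l^{2(d-2)/(d-3)}$. We do not claim that $22$ is the lowest dimension in which this happens.

\section{Discussion}

A single modulus of the $W$-surface, the cross-ratio $X$, fixes the grey-body factor and the QNM. We have shown that for $|w|\ge C_0L$ it splits into two factors. One comes from the neighbourhood of the singularity and is a transfer matrix. The other is the exponential of a classical period and carries the dependence on the rest of the geometry. The same number $g=(d-3)/(2(d-2))$ is the coupling of the conformal theory and the exponent in the condition $l\ll n^g$ for the $\log3$ law.

Several questions remain. The constant $C_0$ is not explicit, and the modes with $|w|<C_0L$, among them the low overtones at large $l$, are not covered. It would be interesting to find the lowest dimension with a gap, and to see whether the other gravitons have one. Finally, the conformal description is an effective one, and we do not know whether the spin-one impurity has a microscopic meaning.

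\appendix
\section{Some facts on the scalar-type potential}\label{app:S}

Put $\mathsf n=N+1$, $\mathsf x=r^{-N}$ and $H=m+a\mathsf x$. The potential of \cite{KI} is $V=f\mathsf Q/(16r^2H^2)$, where
\begin{align*}
\mathsf Q={}&\mathsf n^4(\mathsf n+1)^2\mathsf x^3+\mathsf n(\mathsf n+1)\left[4(2\mathsf n^2-3\mathsf n+4)m+\mathsf n(\mathsf n-2)(\mathsf n-4)(\mathsf n+1)\right]\mathsf x^2\\
&-12\mathsf n\left[(\mathsf n-4)m+\mathsf n(\mathsf n+1)(\mathsf n-2)\right]m\mathsf x+16m^3+4\mathsf n(\mathsf n+2)m^2 .
\end{align*}
To obtain \eqref{VS}, use
$$\partial_z^2\log(mr^N+a)=\frac f{r^2}\,(r\partial_r-1)\frac{Nmf}H$$
and compare the two cubic polynomials in $\mathsf x$.

Suppose $V=V_r-2(\log K)''$, where $V_r$ is regular at a simple zero $z_0$ of $K$. Then
$$V=\frac2{(z-z_0)^2}+v_0+v_1(z-z_0)+\dots,$$
and expansion of the logarithm gives
$$v_1=\left(V_r-\tfrac12\mathsf h'-\tfrac14\mathsf h^2\right)'(z_0),\qquad \mathsf h=K''/K' .$$
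The exponents are $-1$ and $2$, and the Frobenius series has no logarithm exactly when $v_1=0$.

For \eqref{VS}, $K=mr^N+a$ and $\mathsf h=(N-1+\mathsf x)/r$. One finds
$$\left(V_r-\tfrac12\mathsf h'-\tfrac14\mathsf h^2\right)'=\frac f{r^3}\left((N+2)\mathsf x-2\right)H .$$
For \eqref{V0S}, in the variable $x$, $\mathsf h=(2g-1)/x$ and the same expression equals $2(1-g)^2x^{-3}(1+Y)$. Both vanish at the extra poles, so all solutions are meromorphic there.

\section{Some facts on the WKB approximation}\label{app:LG}

We use the Liouville--Green construction \cite[Ch.~6]{Olver}. Consider $\psi''=(h^2\varphi^2+v)\psi$ on a path along which $\re I$ does not decrease, where $I=\int\varphi\,d\xi$. Suppose that $\Psi=v/\varphi-\varphi^{-1/2}(\varphi^{-1/2})''$ is integrable. The substitution $\psi_-=\varphi^{-1/2}e^{hI}\mathsf a$ leads to
$$\mathsf a(\xi)=1+\frac1{2h}\int^\xi\left(1-e^{-2h(I(\xi)-I(\xi'))}\right)\Psi(\xi')\,\mathsf a(\xi')\,d\xi',$$
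with the integral taken from the start of the path. The bracket is at most $2$ in modulus. So the iteration converges, and $|\mathsf a-1|\le\exp(h^{-1}\int^\xi|\Psi\,d\xi'|)-1$.

With constant $\varphi$ this constructs the solutions $\psi_k$ and bounds them. Moving the half-line parallel to itself shows that their asymptotic form persists up to the neighbouring directions where $wx$ is real, provided the potential is $O(|x|^{2g-2})$ in the sector swept out.

Now let the path be infinite in both directions, and let $\psi_+\sim\varphi^{-1/2}e^{-hI}$ at its end. Then $W(\psi_+,\psi_-)=2h\mathcal A$, where $\mathcal A$ is the limit of $\mathsf a$:
$$\mathcal A=1+\sum_{k\ge1}\frac1{(2h)^k}\int_{\xi_1<\dots<\xi_k}\ \prod_{\iota=1}^{k-1}\left(1-e^{-2h(I(\xi_{\iota+1})-I(\xi_\iota))}\right)\prod_{\iota=1}^k\Psi(\xi_\iota)\,d\xi_\iota .$$
The points are ordered along the path. In particular $\mathcal A=1+O(1/h)$ for $h\ge1$.

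Finally, compare two equations on a path that is progressive for both. Assume
$$|\varphi-\varphi_0|\le C\varepsilon,\qquad \int(|\Psi|+|\Psi_0|)\,|d\xi|\le C,\qquad \int|\Psi-\Psi_0|\,|d\xi|\le C\varepsilon .$$
For two points at arc distance $s$, the exponentials in the two series differ by at most $2hC\varepsilon s\,e^{-2chs}$. This is $O(\varepsilon)$ uniformly in $h$ and $s$. Replacing the factors one at a time, we see that the $k$-th terms differ by at most $k\varepsilon(C'/h)^k/k!$. Hence $\mathcal A-\mathcal A_0=O(\varepsilon/h)$.

\end{document}
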